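\documentclass[a4paper,oneside,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}

\title{Global rigidity of weakly outermost capillary MOTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the whole exterior of a weakly outermost marginally outer trapped surface (MOTS) $\Sigma$ that admits no metric of positive scalar curvature with minimal boundary, in an initial data set satisfying the interior and the boundary dominant energy conditions. If the exterior is complete, then it is foliated by Ricci flat MOTS with totally geodesic boundary, and it is a spacelike slice of a spacetime with a parallel null vector field. Conversely, such a foliation forces $\Sigma$ to be weakly outermost. The result holds in all dimensions and for every contact angle, constant or not, and no stability is assumed. It strengthens the local theorem of A.~Mendes for stable free boundary MOTS and, for closed MOTS, that of G.~J.~Galloway.
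\end{abstract}

\maketitle

\section{Introduction}

By a theorem of S.~W.~Hawking \cite{Hawking}, the horizon of a four-dimensional stationary black hole has spherical cross-sections when the dominant energy condition (DEC) holds. G.~J.~Galloway and R.~Schoen \cite{GS} found the higher dimensional counterpart: a closed stable marginally outer trapped surface (MOTS) carries a metric of positive scalar curvature, except in a Ricci flat borderline case. Galloway \cite{G08,G18} then showed that a weakly outermost MOTS with no such metric is the first leaf of a local foliation by MOTS.

A.~Mendes extended this to manifolds with boundary. We say that a compact manifold is of \textsl{positive Yamabe type} if it admits a metric of positive scalar curvature whose boundary, if any, is minimal. The other terms are defined in Section \ref{s2}.

\begin{thm}[\cite{Mendes}]\label{thm.M}
Let $(M^{n+1},g,K)$, $n\ge2$, satisfy the interior and the boundary DEC. Let $\Sigma$ be a compact free boundary MOTS that is stable, weakly outermost, and not of positive Yamabe type. Then some outer neighborhood of $\Sigma$ is foliated by free boundary MOTS with $\chi^+=0$. The leaves are Ricci flat with totally geodesic boundary, and both energy conditions saturate on them.
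\end{thm}

D.~de Almeida and Mendes \cite{AM} derived local warped product splittings from this theorem. X.~Chai \cite{Chai} introduced a tilted boundary DEC and proved the Galloway--Schoen theorem for stable capillary MOTS. S.~Lee \cite{Lee} obtained local rigidity for stable capillary MOTS of constant angle, under convexity and energy-minimizing assumptions.

Global results are known for closed MOTS in two settings. Galloway and H.~C.~Jang \cite{GJ} treated complete exteriors when $K$ is a constant multiple of $g$. M.~Eichmair, Galloway, and Mendes \cite{EGM} treated compact bands of dimension at most seven under homotopy and cohomology conditions, and J.~Gl\"ockle \cite{Gl1} treated compact spin bands under an index condition. Gl\"ockle \cite{Gl2} also showed that these bands carry a parallel null vector field.

Our aim is to describe the entire exterior $M_+$ of $\Sigma$, for arbitrary $K$ and an arbitrary contact angle function $\alpha:\p M\to(0,\pi)$. The free boundary case is $\alpha=\pi/2$, and $\p M$ may be empty. The description uses the following notion.

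\begin{defn}\label{def}
A neighborhood $U$ of $\Sigma$ in $M_+$ is a \textsl{wave region} if $U\cong I\times\Sigma$, with $I=[0,T)$, $T\le\infty$, or $I=[0,T]$, in such a way that the coordinate $t$ and the leaves $\Sigma_t\cong\{t\}\times\Sigma$, $\Sigma_0=\Sigma$, satisfy:
\begin{enumerate}
\item $\Sigma_t$ is a capillary MOTS with $\chi^+=0$.
\item $\Sigma_t$ is Ricci flat and has totally geodesic boundary.
\item Both energy conditions saturate: $J=-\mu N^\flat$ on $U$, and $J_\p=\mu_\p\eta^\flat$ on $U\cap\p M$.
\item $\Hess t=-|\nabla t|K$.
\end{enumerate}
\end{defn}

A wave region is a spacelike slice of a pp-wave, that is, of a spacetime with a parallel null vector field (Proposition \ref{prop.pp}). Our first result removes the stability and the free boundary assumptions from Theorem \ref{thm.M}, weakens the MOTS equation to an inequality, and adds conclusion (4).

\begin{thm}\label{thm.local}
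Let $(M^{n+1},g,K)$, $n\ge2$, be an initial data set and $\Sigma$ be a compact connected separating surface with $\theta^+\le0$ on $\Sigma$ and $\langle N,\varrho\rangle\ge\cos\alpha$ along $\p\Sigma$. Suppose the interior and the boundary DEC hold on $M_+$. If $\Sigma$ is weakly outermost and not of positive Yamabe type, then some outer neighborhood of $\Sigma$ is a wave region.
\end{thm}

Our main result is that the foliation never stops.

\begin{thm}\label{thm.global}
Under the assumptions of Theorem \ref{thm.local}, the following hold:
\begin{enumerate}
\item[(a)] If $M_+$ is complete, then all of $M_+$ is a wave region, $M_+\cong[0,T)\times\Sigma$.
\item[(b)] If a surface $S$ encloses $\Sigma$ and has $\theta^+\ge0$ and $\langle N,\varrho\rangle\le\cos\alpha$, then the region $D$ between $\Sigma$ and $S$ is a wave region, $D\cong[0,T]\times\Sigma$, with $\Sigma_T=S$. Here the energy conditions and the weakly outermost condition are only needed in $D\setminus S$.
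\end{enumerate}
Conversely, if $M_+$ is a wave region, then $\Sigma$ is weakly outermost.
\end{thm}

Thus, for complete exteriors, the weakly outermost condition is both necessary and sufficient. Completeness cannot be dropped, as one sees by deleting a point. As far as we know, part (a) is new even when $\p M=\emptyset$. The following topological statement is an immediate consequence.

\begin{cor}
Let $\Sigma$ be a compact connected weakly outermost capillary MOTS, and suppose both energy conditions hold on $M_+$. Then $\Sigma$ is of positive Yamabe type in each of the following cases:
\begin{enumerate}
\item $\Sigma$ is outermost.
\item $\Sigma$ is enclosed by a capillary surface with $\theta^+\ge0$, $\theta^+\not\equiv0$.
\item $M_+$ is complete and is not diffeomorphic to $[0,1)\times\Sigma$.
\end{enumerate}
\end{cor}

The proof of Theorem \ref{thm.local} follows the scheme of \cite{G18,Mendes}. For Theorem \ref{thm.global} there are two further difficulties. First, the leaves might stretch to infinity in finite time. We exclude this by proving that $\vol(\Sigma_t)^{1/n}$ is concave. For closed leaves, this concavity is contained in the scale factor equation of B.~Ammann, Gl\"ockle, and K.~Kr\"oncke \cite{AGK}. Second, a limit leaf might touch itself or $\p M$. We exclude this by constructing an outer trapped capillary surface. The idea of inserting a neck is due to L.~Andersson and J.~Metzger \cite{AnM}, and that of rounding the union of two trapped regions to M.~Kriele and S.~A.~Hayward \cite{KH}. We prove versions of both that respect the contact angle.

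Section \ref{s2} contains the definitions and the variation formulas, and Section \ref{s3} the auxiliary results. Theorem \ref{thm.local} is proved in Section \ref{s4}. Section \ref{s5} deals with the two difficulties above, and Section \ref{s6} proves Theorem \ref{thm.global}. In Section \ref{s7} we describe the model spacetimes and deduce a splitting result.

\section{Marginally Outer Trapped Surfaces}\label{s2}

An \textsl{initial data set} $(M,g,K)$ is a connected oriented Riemannian manifold with a symmetric $2$-tensor $K$. All data are smooth. We put $\tau=\tr K$ and
\[
\mu=\tfrac12\left(R-|K|^2+\tau^2\right),\qquad J=\dv K-d\tau.
\]
The \textsl{interior DEC} is $\mu\ge|J|$. Let $\varrho$ be the outward unit normal of $\p M$, $\II(Y,Z)=\langle\nabla_Y\varrho,Z\rangle$, and $H^{\p M}=\tr\II$. Fix a smooth function $\alpha:\p M\to(0,\pi)$ and define, on $\p M$,
\[
\mu_\p=H^{\p M}+\cos\alpha\,\tr_{\p M}K,\qquad J_\p=\sin\alpha\,K(\varrho,\cdot)|_{T\p M}-d\alpha.
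\]
The \textsl{boundary DEC} is $\mu_\p\ge|J_\p|$. This is the tilted condition of \cite{Chai}. For $\alpha=\pi/2$ it is the condition of S.~Almaraz, L.~L.~de Lima, and L.~Mari \cite{ALM} used in Theorem \ref{thm.M}.

A \textsl{surface} is a nonempty compact embedded hypersurface $\Sigma$, transverse to $\p M$, with $\p\Sigma=\Sigma\cap\p M$ and with a chosen unit normal $N$. We write $A=\langle\nabla N,\cdot\rangle|_\Sigma$, $H=\tr A$, and
\[
\chi^+=K|_\Sigma+A,\qquad\theta^+=\tr\chi^+,\qquad\beta=\cos\alpha-\langle N,\varrho\rangle\ \text{ along }\p\Sigma.
\]
The surface is a \textsl{MOTS} if $\theta^+=0$ and \textsl{capillary} if $\beta=0$. It is \textsl{strictly trapped} at a point if $\theta^+<0$ there and, in case the point lies on $\p\Sigma$, also $\beta<0$.

Suppose $\Sigma$ is connected and separates $M$. Its \textsl{exterior} $M_+$ is the closed side into which $N$ points. Completeness of $M_+$ refers to its length metric. A surface \textsl{encloses} $\Sigma$ if it is the boundary, relative to $M_+$, of a compact connected neighborhood of $\Sigma$ in $M_+$, and its normal points out of that neighborhood. We call $\Sigma$ \textsl{weakly outermost} if no capillary surface with $\theta^+<0$ encloses it, and \textsl{outermost} if no capillary surface with $\theta^+\le0$ does. Enclosing surfaces are homologous to $\Sigma$ relative to $\p M$, so for $\alpha=\pi/2$ these conditions follow from those of \cite{Mendes}.

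Let $\nu$ be the outward conormal of $\p\Sigma$ in $\Sigma$ and $H^{\p\Sigma}=\dv_{\p\Sigma}\nu$. If $\Sigma$ is capillary, then
\[
\varrho=\cos\alpha\,N+\sin\alpha\,\nu,\qquad\text{and}\qquad\eta:=\sin\alpha\,N-\cos\alpha\,\nu
\]
is the unit normal of $\p\Sigma$ in $\p M$.

Consider a variation of $\Sigma$ with normal speed $\phi$ that keeps $\p\Sigma$ in $\p M$. If $\Sigma$ is capillary and $\theta^+$ is constant, then
\begin{equation}\label{eq.var}
\delta\theta^+=L\phi+\left(\theta^+\tau-\tfrac12(\theta^+)^2\right)\phi,\qquad\delta\beta=\sin\alpha\,B\phi,
\end{equation}
where $X$ is the tangent field dual to $K(N,\cdot)|_\Sigma$ and
\begin{gather*}
L\phi=-\Delta\phi+2\langle X,\nabla\phi\rangle+(Q-|X|^2+\dv X)\phi,\qquad Q=\tfrac12R^\Sigma-P,\\
P=\mu+J(N)+\tfrac12|\chi^+|^2,\qquad
B\phi=\p_\nu\phi-q\phi,\qquad q=\frac{\II(\eta,\eta)-\cos\alpha\,A(\nu,\nu)+\eta(\alpha)}{\sin\alpha}.
\end{gather*}
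The first formula is standard \cite{AMS}. For the second (compare \cite{ALY,Chai}), we may take the velocity along $\p\Sigma$ to be
\begin{equation}\label{eq.zeta}
\frac{\phi}{\sin\alpha}\,\eta=\phi N+\zeta\nu,\qquad\zeta=-\phi\cot\alpha.
\end{equation}
Then $\delta N=-\nabla\phi+\zeta\nabla_\nu N$, $\delta\varrho=\phi\nabla_\eta\varrho/\sin\alpha$, and $\delta\cos\alpha=-\phi\,\eta(\alpha)$, which gives the formula. For an arbitrary surface, the same computations show that $\delta\theta^+$ is $-\Delta\phi$ plus lower order terms, and that $\delta\beta$ is $\langle\nu,\varrho\rangle\p_\nu\phi$ plus a multiple of $\phi$, provided the tangential velocity is $\phi$ times a fixed field.

Along the boundary of a capillary surface we have
\begin{align*}
H^{\p M}&=\II(\eta,\eta)+\cos\alpha\,(H-A(\nu,\nu))+\sin\alpha\,H^{\p\Sigma},\\
\cos\alpha\,\tr_\Sigma K-\sin\alpha\,K(N,\nu)&=\cos\alpha\,\tr_{\p M}K-\sin\alpha\,K(\varrho,\eta).
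\end{align*}
Since $H=\theta^+-\tr_\Sigma K$, it follows that
\begin{equation}\label{eq.b}
q+H^{\p\Sigma}-\langle X,\nu\rangle=b-\theta^+\cot\alpha,\qquad b:=\frac{\mu_\p-J_\p(\eta)}{\sin\alpha}.
\end{equation}
The energy conditions give $P\ge0$ and $b\ge0$.

Finally, for a function $w$ with $dw\ne0$ we put
\[
\T(w)=\tr_{\ker dw}\left(\Hess w+|\nabla w|K\right).
\]
This is $|\nabla w|\theta^+$ for the level sets of $w$, oriented by $\nabla w$. We fix a smooth function $z\ge0$ on $M$ that vanishes exactly on $\p M$ and has $\nabla z=-\varrho$ there. We also fix an extension $\tilde M$ of $M$ beyond its boundary, to which we extend $g$, $K$, and $z$.

\section{Auxiliary Results}\label{s3}

The first lemma allows us to work with an inequality in place of the contact angle condition.

\begin{lemma}\label{lem.bend}
If $\Sigma$ is weakly outermost, then no strictly trapped surface encloses $\Sigma$.
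\end{lemma}

\begin{proof}
Suppose $S$ is such a surface. Choose $w$ near $S$ with $w=0$ and $\nabla w=N$ on $S$. Along $\p S$ write $\langle N,\varrho\rangle=\cos\omega$, with $0<\omega<\alpha$, and put $\lambda=\sin(\alpha-\omega)/\sin\alpha$. Then $N-\lambda\varrho$ makes the angle $\alpha$ with $\varrho$. Extend $\lambda$ to a positive function and let
\[
w_\epsilon=w+\epsilon\lambda(1-E),\qquad E=e^{-z/\epsilon}.
\]
On $\p M$ we have $w_\epsilon=w$ and $\nabla w_\epsilon=\nabla w-\lambda\varrho$. Moreover,
\[
dw_\epsilon=dw+\lambda E\,dz+O(\epsilon),\qquad\Hess w_\epsilon=\Hess w-\epsilon^{-1}\lambda E\,dz^2+O(E+\epsilon).
\]
In a fixed neighborhood of $\p S$, the forms $dw$ and $dz$ are independent. So there $dw_\epsilon\ne0$, the norm of $dz|_{\ker dw_\epsilon}$ is bounded below, and
\[
\T(w_\epsilon)\le\T(w)+C(E+\epsilon)-cE/\epsilon<0
\]
for small $\epsilon$. Near the rest of $S$, $w_\epsilon\to w$ in $C^2$. Hence $\{w_\epsilon=0\}$ is an enclosing capillary surface with $\theta^+<0$, a contradiction.
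\end{proof}

For a compact Riemannian manifold $\Sigma$, define
\[
\E(u)=\int_\Sigma\left(|\nabla u|^2+\tfrac12R^\Sigma u^2\right)+\int_{\p\Sigma}H^{\p\Sigma}u^2.
\]
The next statement is \cite[Lemma 3.2]{Mendes}, or the argument of \cite{GS} in the closed case, applied to a positive first eigenfunction of $\E$.

\begin{lemma}[\cite{GS,Mendes}]\label{lem.yam}
Let $\Sigma^n$, $n\ge2$, be compact, connected, orientable, and not of positive Yamabe type. If $\E(u)\ge0$ for all $u$, then $\Sigma$ is Ricci flat with totally geodesic boundary. In particular, for every metric on $\Sigma$ there is $u\not\equiv0$ with $\E(u)\le0$.
\end{lemma}

Now let $\Sigma$ be capillary, $\phi>0$, and $Y=X-\nabla\ln\phi$. As in \cite{GS}, we have $L\phi/\phi=\dv Y-|Y|^2+Q$. By \eqref{eq.b}, $\langle Y,\nu\rangle=H^{\p\Sigma}-b+\theta^+\cot\alpha-B\phi/\phi$. Multiplying by $u^2$ and integrating, we obtain
\begin{equation}\label{eq.id}
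\int_\Sigma\left(\frac{L\phi}{\phi}u^2+|uY+\nabla u|^2+Pu^2\right)+\int_{\p\Sigma}\left(\frac{B\phi}{\phi}+b-\theta^+\cot\alpha\right)u^2=\E(u).
\end{equation}

\begin{proposition}\label{prop.inf}
Let $\Sigma$ be a connected capillary MOTS, not of positive Yamabe type, along which both energy conditions hold. Suppose $\phi>0$, $L\phi\ge0$, and $B\phi\ge0$. Then items (1)--(3) of Definition \ref{def} hold on $\Sigma$, $X=\nabla\ln\phi$, and, for all $w$,
\begin{equation}\label{eq.lin}
L(\phi w)=-\phi\Delta w,\qquad B(\phi w)=\phi\,\p_\nu w.
\end{equation}
\end{proposition}

\begin{proof}
All terms on the left of \eqref{eq.id} are nonnegative, so Lemma \ref{lem.yam} gives item (2). Then $\E(1)=0$, and \eqref{eq.id} with $u=1$ shows that $L\phi$, $Y$, $P$, $B\phi$, and $b$ vanish. Together with the energy conditions, $P=0$ and $b=0$ give items (1) and (3). Equations \eqref{eq.lin} follow from $L\phi=0$, $B\phi=0$, and $X=\nabla\ln\phi$.
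\end{proof}

The last lemma of this section produces item (4). For closed leaves it is due to Gl\"ockle \cite{Gl2}. We write $\D=\dv-d\tr$ on $M$, and $\D^\Sigma$ for the same operator on a leaf.

\begin{lemma}\label{lem.par}
Let $U\cong[0,T)\times\Sigma$ be foliated by capillary MOTS $\Sigma_t$, with $\Sigma$ connected and not of positive Yamabe type. If both energy conditions hold on $U$, then $U$ is a wave region after a reparametrization of $t$. Moreover, with $\phi=1/|\nabla t|$, $h=\phi A$, and $\zeta=-\phi\cot\alpha$,
\begin{equation}\label{eq.h}
\D^\Sigma h=0\ \text{ on }\Sigma_t,\qquad h(\nu,Y)+Y(\zeta)=0\ \text{ for }Y\in T\p\Sigma_t.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq.var}, $L\phi=0$ and $B\phi=0$ on each leaf. Proposition \ref{prop.inf} gives items (1)--(3) and $X=\nabla\ln\phi$. For $Y$ tangent to $\p\Sigma_t$, we then have
\begin{equation}\label{eq.hb}
h(\nu,Y)+Y(\zeta)=-\phi K(\nu,Y)-\phi\cot\alpha\,K(N,Y)+\frac{\phi\,Y(\alpha)}{\sin^2\alpha}=-\frac{\phi\,J_\p(Y)}{\sin^2\alpha}=0.
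\end{equation}
Put $f=|\nabla t|$. The equations $\chi^+=0$ and $X=-\nabla\ln f$ say that
\[
\Hess t+fK=\kappa\,dt^2
\]
for some function $\kappa$. We apply $\D$ and evaluate on a vector $Y$ tangent to a leaf:
\[
f\Ric(N,Y)+fJ(Y)+K(\nabla f,Y)-\tau Y(f)=-f^2Y(\kappa)-\kappa fY(f).
\]
Here $\nabla f=-fK(N,\cdot)^\sharp+\kappa f^2N$, and $\Ric(N,Y)=\D^\Sigma A(Y)$ by the Codazzi equation. Substituting, and using $K|_{\Sigma_t}=-A$, we get
\begin{equation}\label{eq.kappa}
-Y(\kappa)=\phi\left(\D^\Sigma A(Y)+A(X,Y)-H\langle X,Y\rangle+J(Y)\right)=\D^\Sigma h(Y)+\phi J(Y).
\end{equation}
Since $J(Y)=0$, we have $d\kappa=-\D^\Sigma h$ on each leaf.

Under the normal motion $\phi N$, the induced metric has derivative $2h$. All leaves are Ricci flat, so the linearized scalar curvature equation reads $\dv\D^\Sigma h=0$. Thus $\kappa$ is harmonic on each leaf.

Next we differentiate $H^{\p\Sigma_t}=0$. The boundary is totally geodesic, so the change $2h$ of the metric contributes $-\D^\Sigma h(\nu)-\dv_{\p\Sigma}(h(\nu,\cdot)|_{\p\Sigma})$. By \eqref{eq.zeta}, the boundary also moves inside the leaf with velocity $\zeta\nu$, which contributes $-\Delta_{\p\Sigma}\zeta$. Therefore, by \eqref{eq.hb},
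\[
\p_\nu\kappa=-\D^\Sigma h(\nu)=\dv_{\p\Sigma}\left(h(\nu,\cdot)|_{\p\Sigma}+d\zeta\right)=0.
\]
Hence $\kappa=\kappa(t)$ and $\D^\Sigma h=0$. To obtain item (4), replace $t$ by $\Psi(t)$, where $\Psi''+\kappa\Psi'=0$, $\Psi(0)=0$, and $\Psi'>0$. This multiplies $h$ and $\zeta$ by a constant on each leaf, so \eqref{eq.h} is preserved.
\end{proof}

\section{Proof of Theorem \ref{thm.local}}\label{s4}

Choose a vector field tangent to $\p M$ whose normal component on $\Sigma$ equals $1$. For a small function $v$ on $\Sigma$, let $\Sigma(v)$ be obtained by flowing each $x\in\Sigma$ for the time $v(x)$. Let $\Theta(v)=(\theta^+,\beta)$ be the corresponding pair of functions on $\Sigma$ and $\p\Sigma$. By Lemma \ref{lem.bend}, the two components of $\Theta(v)$ cannot both be negative everywhere when $v>0$.

The linearization $\Theta'$ at $v=0$ is an elliptic operator with a Robin boundary operator. Fix $C>0$ so large that both zeroth order coefficients of $\Theta'+C$ are positive, where $C$ acts by $v\mapsto(Cv,Cv|_{\p\Sigma})$. Then $\Theta'+C$ is invertible. By the strong maximum principle and Hopf's lemma, its inverse sends nonnegative nonzero data to positive functions.

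{\bf Claim 1.} $\Sigma$ is a capillary MOTS. Otherwise $-\Theta(0)$ is nonnegative and nonzero, so the solution of $(\Theta'+C)v=-\Theta(0)$ is positive. Then
\[
\Theta(\epsilon v)=(1-\epsilon)\Theta(0)-\epsilon Cv+O(\epsilon^2)<0
\]
for small $\epsilon>0$, a contradiction.

{\bf Claim 2.} There is $\phi>0$ with $L\phi\ge0$ and $B\phi\ge0$. The operator $u\mapsto(\Theta'+C)^{-1}(u,u|_{\p\Sigma})$ is compact and strongly positive on the H\"older space $C^{1,a}(\Sigma)$. The Krein--Rutman theorem gives $\phi>0$ and $\lambda\in\R$ with $L\phi=\lambda\phi$ and $\sin\alpha\,B\phi=\lambda\phi$. If $\lambda<0$, then $\Theta(\epsilon\phi)<0$ for small $\epsilon>0$. Thus $\lambda\ge0$.

Proposition \ref{prop.inf} now applies to $\Sigma$. Consider the map
\[
(v,k)\longmapsto\left(\Theta(v)-(k,0),\int_\Sigma v\right)
\]
from a neighborhood of the origin in $C^{2,a}(\Sigma)\times\R$ to $C^{0,a}(\Sigma)\times C^{1,a}(\p\Sigma)\times\R$. By \eqref{eq.lin}, its linearization is
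\[
(\phi w,k)\longmapsto\left(-\phi\Delta w-k,\ \phi\sin\alpha\,\p_\nu w,\ \int_\Sigma\phi w\right).
\]
This is an isomorphism. Indeed, exactly one value of $k$ makes a given Neumann problem solvable, and the integral fixes the additive constant. Let $(v(t),\theta(t))$ be the preimage of $(0,0,t)$ given by the inverse function theorem. It is smooth by elliptic regularity, and $v'(0)$ is a positive multiple of $\phi$. So the surfaces $\Sigma_t=\Sigma(v(t))$, $0\le t<\epsilon$, foliate an outer neighborhood of $\Sigma$. They are capillary and have constant $\theta^+=\theta(t)$. Since $\Sigma$ is weakly outermost, $\theta(t)\ge0$.

{\bf Claim 3.} $\theta\equiv0$ for small $\epsilon$. Let $\phi_t>0$ be the normal speed of the foliation. By \eqref{eq.var}, we have $B\phi_t=0$ and $L\phi_t=\theta'-(\theta\tau-\theta^2/2)\phi_t$. By Lemma \ref{lem.yam}, there is $u\not\equiv0$ on $\Sigma_t$ with $\E(u)\le0$. This inequality and the trace inequality
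\[
\int_{\p\Sigma_t}u^2\le\delta\int_{\Sigma_t}|\nabla u|^2+C_\delta\int_{\Sigma_t}u^2
\]
give $\int_{\p\Sigma_t}u^2\le C\int_{\Sigma_t}u^2$, with $C$ independent of $t$. Then \eqref{eq.id} yields
\[
\theta'\int_{\Sigma_t}\frac{u^2}{\phi_t}\le\theta\int_{\Sigma_t}\tau u^2+\theta\int_{\p\Sigma_t}u^2\cot\alpha\le C\theta\int_{\Sigma_t}u^2.
\]
Thus $\theta'\le C\theta$ for a larger $C$. Since $\theta(0)=0$ and $\theta\ge0$, the claim follows.

Lemma \ref{lem.par} completes the proof. \qed

\section{The Limit Leaf}\label{s5}

We first bound the volume of the leaves.

\begin{proposition}\label{prop.vol}
On a wave region satisfying both energy conditions, the function $V(t)=\vol(\Sigma_t)$ has concave $n$th root.
\end{proposition}

\begin{proof}
We use $\phi$, $h$, and $\zeta$ from Lemma \ref{lem.par}. They satisfy \eqref{eq.h}, by \eqref{eq.hb} and by \eqref{eq.kappa} with $\kappa=0$. Item (4) of Definition \ref{def} gives $d\ln\phi=K(N,\cdot)$ on the whole region. The Gauss equation, with $R^\Sigma=0$ and $K|_{\Sigma_t}=-A$, gives
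\[
\Ric(N,N)=\mu+|X|^2+HK(N,N).
\]
Inserting this into $\phi N(H)=-\Delta\phi-(|A|^2+\Ric(N,N))\phi$, we find
\begin{equation}\label{eq.ric}
\phi N(\tr h)=-\dv(\phi\nabla\phi)-|h|^2-\mu\phi^2.
\end{equation}
Along $\p\Sigma_t$ we have $\eta(\alpha)=\sin\alpha\,K(\varrho,\eta)-\mu_\p$ and
\[
K(\varrho,\eta)-\cos\alpha\,K(N,\eta)=\sin^2\alpha\,K(N,\nu)-\sin\alpha\cos\alpha\,K(\nu,\nu).
\]
Therefore
\begin{align}
\frac{\phi}{\sin\alpha}\eta(\zeta)-\phi\,\p_\nu\phi
&=\frac{\phi^2}{\sin^3\alpha}\left(\eta(\alpha)-\sin\alpha\cos\alpha\,K(N,\eta)-\sin^3\alpha\,K(N,\nu)\right)\nonumber\\
&=-\zeta h(\nu,\nu)-\frac{\mu_\p\phi^2}{\sin^3\alpha}.\label{eq.ricb}
\end{align}
By \eqref{eq.zeta} and $H^{\p\Sigma_t}=0$,
\begin{align*}
V'&=\int_{\Sigma_t}\tr h+\int_{\p\Sigma_t}\zeta,\\
V''&=\int_{\Sigma_t}\left(\phi N(\tr h)+(\tr h)^2\right)+\int_{\p\Sigma_t}\left(\zeta\tr h+\frac{\phi}{\sin\alpha}\eta(\zeta)+\zeta\tr_{\p\Sigma}h\right).
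\end{align*}
Put $\sigma(a_1,a_2)=\tr a_1\tr a_2-\langle a_1,a_2\rangle$. Since $\mu\ge0$ and $\mu_\p\ge0$, equations \eqref{eq.ric} and \eqref{eq.ricb} give
\begin{equation}\label{eq.V}
V''\le\int_{\Sigma_t}\sigma(h,h)+2\int_{\p\Sigma_t}\zeta\tr_{\p\Sigma}h.
\end{equation}

On $\Sigma_t$, solve $\Delta w=V'/V-\tr h$ with $\p_\nu w=\zeta$. The formula for $V'$ is the solvability condition. Let $k=h+\Hess w$. Then $\tr k=V'/V$. Since the leaf is Ricci flat, $\D^\Sigma k=\D^\Sigma h=0$. Since its boundary is totally geodesic, \eqref{eq.h} gives $k(\nu,Y)=0$ for $Y\in T\p\Sigma_t$, and $\tr_{\p\Sigma}k=\tr_{\p\Sigma}h+\Delta_{\p\Sigma}w$. Integrating by parts,
\begin{align*}
\int_{\Sigma_t}\left(\sigma(k,k)-\sigma(h,h)\right)&=\int_{\Sigma_t}\sigma(k+h,\Hess w)\\
&=\int_{\p\Sigma_t}\left(\zeta\tr_{\p\Sigma}(k+h)-(k+h)(\nu,\nabla^{\p\Sigma}w)\right)\\
&=\int_{\p\Sigma_t}\left(2\zeta\tr_{\p\Sigma}h+\zeta\Delta_{\p\Sigma}w+\langle\nabla^{\p\Sigma}\zeta,\nabla^{\p\Sigma}w\rangle\right)\\
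&=2\int_{\p\Sigma_t}\zeta\tr_{\p\Sigma}h.
\end{align*}
So \eqref{eq.V} becomes $V''\le\int_{\Sigma_t}\sigma(k,k)\le(1-\frac1n)(V')^2/V$, which means $(V^{1/n})''\le0$.
\end{proof}

Next we round the union of two trapped regions. When $\alpha>\pi/2$, the condition $\beta<0$ is not convex in the normal. For this reason the width of the rounding has to vary near $\p M$.

\begin{lemma}\label{lem.round}
Let $w_1,w_2$ be smooth on an open set $O\subset M$, with $\Gamma=\{w_1=w_2=0\}$ compact. Suppose $dw_1,dw_2$ are independent on $\Gamma$, and $dw_1,dw_2,dz$ are independent on $\Gamma\cap\p M$. Suppose both hypersurfaces $\{w_i=0\}$ are strictly trapped along $\Gamma$. Then $\{\min(w_1,w_2)\le0\}$ can be enlarged within any given neighborhood of $\Gamma$ so that, near $\Gamma$, its boundary becomes smooth, transverse to $\p M$, and strictly trapped.
\end{lemma}

\begin{proof}
We work in a small compact neighborhood of $\Gamma$ in which the hypotheses hold for all level sets. Choose a smooth even function $a$ with $a(s)=|s|$ for $|s|\ge1$, such that $a''$ is positive on $(-1,1)$ and nonincreasing on $[0,1]$. On $(-1,1)$, the function $a_0=a-sa'=\int_{|s|}^1xa''(x)\,dx$ satisfies $0<a_0\le a''$.

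Given $\Lambda,\ell,\epsilon>0$, let $\delta_1$ solve $\delta_1'=\Lambda(1-\ell^{-1}\ln\delta_1)$ with $\delta_1(0)=1$, and put $\delta(z)=\epsilon\delta_1(z/\epsilon)$. Then
\[
\epsilon\le\delta\le\epsilon e^\ell,\qquad0\le\delta'\le\Lambda=\delta'(0),\qquad\delta\delta''\ge-\Lambda^2/\ell.
\]
Also, $\delta'\to0$ as $\epsilon\to0$, uniformly on $\{z\ge z_0\}$ for each $z_0>0$. Define
\[
w=w_1+w_2-\delta\,a(s),\qquad s=(w_1-w_2)/\delta.
\]
Then $w\le2\min(w_1,w_2)$, with equality for $|s|\ge1$. The set $\{w\le0\}$ differs from the original one only where $|w_1\pm w_2|\le\delta$, hence close to $\Gamma$ for small $\epsilon$. It remains to consider the points with $|s|\le1$. With $\xi=dw_1-dw_2-s\delta'dz$, we compute
\begin{align*}
dw&=(1-a')dw_1+(1+a')dw_2-a_0\delta'dz,\\
\Hess w&=(1-a')\Hess w_1+(1+a')\Hess w_2-a_0\delta'\Hess z-\frac{a''}{\delta}\xi^2-a_0\delta''dz^2.
\end{align*}

We first choose $\Lambda$. On $\p M$,
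\[
\nabla w=(1-a')\nabla w_1+(1+a')\nabla w_2+a_0\Lambda\varrho,
\]
and we need $\langle\nabla w,\varrho\rangle>\cos\alpha\,|\nabla w|$. For $|s|$ near $1$, the sum of the first two terms satisfies this inequality, and adding a nonnegative multiple of $\varrho$ preserves it. For the other $s$, $a_0$ is bounded below, so a large $\Lambda$ suffices.

Near $\p M$, the forms $dw,\xi,dz$ are independent for all values of $s\in[-1,1]$ and $\delta'\in[0,\Lambda]$. Away from $\p M$, the forms $dw,\xi$ are independent once $\delta'$ is small. So, for small $\epsilon$, $\{w=0\}$ is smooth and transverse to $\p M$, and $|\xi|_{\ker dw}|^2\ge2c$ with $c>0$ independent of $\ell$. Choose $\ell$ with $\Lambda^2|dz|^2/\ell\le c$. Since $a_0\le a''$, we obtain
\[
\T(w)\le\T_0-ca''/\delta,
\]
where $\T_0$ is $\T(w)$ with the last two terms of $\Hess w$ omitted. Uniformly in $\epsilon$, $\T_0$ is bounded, and it is negative for $|s|$ near $1$, where it is close to $2\T(w_1)$ or $2\T(w_2)$. For the other $s$, $a''$ is bounded below. Hence $\T(w)<0$ for small $\epsilon$.
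\end{proof}

\begin{proposition}\label{prop.emb}
Let $\Sigma$ be weakly outermost, and let $F:[0,T)\times\Sigma\to M_+$, $T<\infty$, parametrize a wave region. Suppose $F$ extends to an immersion of $[0,T]\times\Sigma$ into $M_+$. Then this immersion is injective, and it maps no interior point of $\{T\}\times\Sigma$ to $\p M$.
\end{proposition}

\begin{proof}
Extend $F$ to an immersion into $\tilde M$ slightly beyond $t=T$, still mapping the lateral boundary to $\p M$. The restriction of $F$ to $\{t<T\}$ is open and injective, so its image is disjoint from $F(\{T\}\times\Sigma)$. If the conclusion fails, we are therefore in one of two cases.

{\bf Case 1.} $y=F(T,p)\in\p M$ for some interior point $p$.

{\bf Case 2.} Case 1 does not occur, and $y=F(T,p)=F(T,p')$ with $p\ne p'$. Then $p$ and $p'$ are both interior points or both boundary points.

Near distinct preimages of $y$, the sets $\{t<T\}$ have disjoint images. In Case 1, the image near $(T,p)$ fills the inward half-space of $T_yM$ to first order, so $y$ has no other preimage. In Case 2, each image fills an open half-space of $T_yM$, or of $T_y\p M$ if $y\in\p M$. So $y$ has exactly two preimages, and the two half-spaces are opposite.

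Choose a small neighborhood $O$ of $y$, in $\tilde M$ in Case 1 and in $M$ in Case 2, over which $F$ consists of just these one or two sheets. Let $(t_1,x_1)$, and in Case 2 also $(t_2,x_2)$, be the local inverses of $F$ on $O$. We may assume that $x_1(O)$ and $x_2(O)$ have disjoint closures. For some $\lambda>0$, we have at $y$
\begin{equation}\label{eq.opp}
dz=-\lambda\,dt_1\ \text{ in Case 1},\qquad dt_2=-\lambda\,dt_1\ \text{ in Case 2},
\end{equation}
where the last equation is restricted to $T_y\p M$ if $y\in\p M$. Fix a neighborhood $\mathcal N$ of $p$ in $\Sigma$ with $F(\{T\}\times\overline{\mathcal N})\subset O$.

{\bf Step 1: a subharmonic function with a peak at $p$.} We use the metric induced on $\{T\}\times\Sigma$. Take coordinates $x$ centered at $p$ in which the metric is Euclidean at $p$. If $p\in\p\Sigma$, take Fermi coordinates, with $x_n$ the distance to $\p\Sigma$. Below, the constants do not depend on the small parameter $\epsilon>0$, and $\Delta_0$ is the Euclidean Laplacian.

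If $p$ is interior, let $r=(|x|^2+\epsilon^2)^{1/2}$, $\psi=r^{-n}$, and $E=\{|x|\le C_1\epsilon\}$. Then
\[
\Delta_0\psi=nr^{-n-4}(2|x|^2-n\epsilon^2).
\]
If $p\in\p\Sigma$, let $r=|x+\epsilon e_n|$, $\psi=r^{-n}+c_0x_nr^{-n-1}$, and $E=\{|x|\le C_1\epsilon\}\cap\p\Sigma$. Then
\[
\Delta_0\psi=(2n+O(c_0))r^{-n-2},\qquad\p_\nu\psi=n\epsilon r^{-n-2}-c_0r^{-n-1}.
\]
Choose $c_0>0$ small and then $C_1$ large. Since $\Delta\psi-\Delta_0\psi=O(r^{-n-1})$, in a fixed coordinate ball and outside $E$ we have $\Delta\psi\ge nr^{-n-2}$ and, at boundary points, $\p_\nu\psi\le-\frac{c_0}2r^{-n-1}$.

Let $\psi_0$ be the product of $\psi$ with a fixed cutoff supported in this ball and equal to $1$ near $p$. Where the cutoff differs from $1$, $|\Delta\psi_0|$ and $|\p_\nu\psi_0|$ are bounded by some $C_0$. For small $r_1$, the Neumann problem provides a smooth $\psi_1$ such that $\p_\nu\psi_1=-C_0-1$, $\Delta\psi_1=C_0+1$ on $\{|x|\ge r_1\}$ and outside the chart, and $\Delta\psi_1\ge-Cr_1^{-n}$ on $\{|x|\le r_1\}$, with $C$ independent of $r_1$. Fix $r_1$ so small that $2Cr_1^{-n}\le n(2r_1)^{-n-2}$.

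Extend $r$ to $\Sigma$ as a function comparable to $\epsilon+\operatorname{dist}(\cdot,p)$. For $\epsilon\le r_1$, the function $\Psi=\psi_0+\psi_1$ satisfies $|\nabla^j\Psi|\le Cr^{-n-j}$ for $j\le2$, and
\[
\Delta\Psi\ge cr^{-n-2},\qquad\p_\nu\Psi\le-cr^{-n-1}\qquad\text{outside }E.
\]

{\bf Step 2: a graph that is strictly trapped outside $E$.} Fix $\Lambda$ with $\Psi<\Lambda$ outside $\mathcal N$ for all small $\epsilon$, and put
\[
v=\epsilon^{n+3/2}(\Psi-\Lambda).
\]
Then $v<0$ outside $\mathcal N$, $|v|+|\nabla v|\le C\epsilon^{1/2}$, and $c\epsilon^{3/2}\le v\le C\epsilon^{3/2}$ on $E$. The leaf $\{t=T\}$ is an immersed capillary MOTS on which \eqref{eq.lin} holds by continuity, with $\phi=1/|\nabla t|$. Since $\theta^+$ is quasilinear, Taylor's formula gives, for the graph $\{t=T+v\}$,
\begin{align*}
\theta^+&=-\phi\Delta v+O\left((|v|+|\nabla v|)(|v|+|\nabla v|+|\nabla^2v|)\right),\\
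\beta&=\phi\sin\alpha\,\p_\nu v+O\left((|v|+|\nabla v|)^2\right).
\end{align*}
Outside $E$ we therefore have
\[
\theta^+\le-(c-C\epsilon^{1/2})\epsilon^{n+3/2}r^{-n-2},\qquad\beta\le-(c-C\epsilon^{1/2})\epsilon^{n+3/2}r^{-n-1}.
\]
So the graph is strictly trapped there for small $\epsilon$.

{\bf Step 3: hiding the peak.} Let $\Omega=F(\{t\le T+v\})\cap M$ and $w_i=t_i-T-v(x_i)$. For small $\epsilon$, $F$ maps $\{T\le t\le T+v\}$ into a fixed compact subset of $O$. Outside this subset, $\Omega$ is bounded by an embedded part of the graph. The points of the graph over $E$ lie within distance $C\epsilon$ of $y$.

In Case 1, \eqref{eq.opp} gives $z=-\lambda v+O(\epsilon^2)<0$ at these points, so they lie outside $M$. By Sard's theorem, after adding a tiny constant to $v$, the graph is transverse to $\p M$. Along the new boundary $\{w_1=0\}\cap\p M$, the normal $N$ is close to $\varrho$ if $O$ and $\epsilon$ are small. Thus $\beta<0$ there, and $\Omega$ is bounded by a strictly trapped surface.

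In Case 2, we have $\Omega\cap O=\{\min(w_1,w_2)\le0\}$. The points of the graph over $E$ lie on $\p M$ if $y$ does, and $v(x_2)=O(\epsilon^{n+3/2})$. So \eqref{eq.opp} gives $w_2=-\lambda v(x_1)+O(\epsilon^2)<0$ at these points, which therefore lie in the interior of $\Omega$. On $\Gamma=\{w_1=w_2=0\}$ we have $t_2<T$, hence $t_1\ge T$ by injectivity. So $\Gamma$ is compact. Add to $v$ a tiny multiple of a cutoff that equals $1$ on $x_2(O)$ and $0$ on $x_1(O)$. By Sard's theorem, applied to $w_2$ on $\{w_1=0\}$ and on $\{w_1=0\}\cap\p M$, we can arrange the independence conditions of Lemma \ref{lem.round}. That lemma enlarges $\Omega$ to a region bounded by a strictly trapped surface.

In both cases we have found a compact neighborhood of $\Sigma$ in $M_+$, different from $M_+$, with strictly trapped boundary. Its component containing $\Sigma$ contradicts Lemma \ref{lem.bend}.
\end{proof}

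\section{Proof of Theorem \ref{thm.global}}\label{s6}

We prove (a) and (b) together. In case (a), put $D=M_+$ and $S=\emptyset$. In case (b), we apply the preceding results to the manifold obtained by deleting $S$ and everything outside it. In both cases $D$ is connected and complete.

Choose a vector field $W$ on $\tilde M$ with $|W|<1$ and $W=\cos\alpha\,\varrho$ on $\p M$. For $\xi\in T_y\tilde M\setminus\{0\}$, put
\[
Z(\xi)=\frac{\xi-|\xi|W}{|\xi|^2-|\xi|\langle W,\xi\rangle},
\]
and consider the smooth autonomous system on the bundle of nonzero tangent vectors
\begin{equation}\label{eq.ode}
\frac{dy}{dt}=Z(\xi),\qquad\frac{D\xi}{dt}=-|\xi|K(Z(\xi),\cdot)^\sharp.
\end{equation}
On a wave region, $Z(\nabla t)$ is tangent to $\p M$ and $dt(Z(\nabla t))=1$. By item (4) of Definition \ref{def}, $\xi=\nabla t$ solves \eqref{eq.ode} along the integral curves of this field. Item (4) also gives
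\begin{equation}\label{eq.f}
d\ln|\nabla t|=-K(N,\cdot).
\end{equation}
So $\nabla t|_\Sigma$ is determined up to a constant factor, which we fix. Let $F(t,x)$ be the base point of the solution of \eqref{eq.ode} starting at $\nabla t(x)$, $x\in\Sigma$. Every wave region is parametrized by $F$. By Theorem \ref{thm.local}, there is therefore a largest wave region of the form
\[
U=F([0,T)\times\Sigma)\subset D\setminus S.
\]
If $U=D$, we are in case (a) and are done. Suppose $U\ne D$.

{\bf Claim 1.} $T<\infty$, and $F$ extends to an immersion on $[0,T]\times\mathcal O$ for some nonempty open set $\mathcal O\subset\Sigma$.

Take a smooth curve $c:[0,1]\to D$ with $c([0,1))\subset U$ and $c(1)\notin U$. By \eqref{eq.f}, $|\nabla t|$ is bounded above and below along $c$. So $t(c(s))$ has a finite limit as $s\to1$. This limit equals $T$, because $t:U\to[0,T)$ is proper. The vectors $\nabla t(c(s))$ lie in a compact set of nonzero vectors, so the solutions of \eqref{eq.ode} through them exist for a uniform time. Taking $s$ near $1$, we find $x_0\in\Sigma$ whose solution exists on $[0,T]$. The same then holds for all $x$ in a neighborhood $\mathcal O$ of $x_0$.

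Let $Y$ be the derivative of $F$ in a fixed nonzero direction tangent to $\Sigma$. The covariant derivative of $\xi$ in that direction is $-|\xi|K(Y,\cdot)^\sharp$. Hence differentiating the first equation of \eqref{eq.ode} gives a linear equation for $Y$ with coefficients continuous on $[0,T]$. So $Y(T)\ne0$. Since $\langle\xi,Y\rangle=0$ and $\langle\xi,\p_tF\rangle=1$, $F$ is an immersion on $[0,T]\times\mathcal O$.

{\bf Claim 2.} We may take $\mathcal O=\Sigma$.

By Claim 1, the induced metrics converge near $x_0$ as $t\to T$. So the unit ball about $x_0$ in $\Sigma_t$ has volume at least some $c_1>0$. By Proposition \ref{prop.vol} and $T<\infty$, we have $\vol(\Sigma_t)\le C$.

We now use the volume growth argument of E.~Calabi and S.-T.~Yau \cite{Yau}. Let $\hat\Sigma_t$ be the double of $\Sigma_t$, or $\Sigma_t$ itself if it is closed. Since $\p\Sigma_t$ is totally geodesic, the metric of $\hat\Sigma_t$ is $C^2$ and Ricci flat, hence smooth in harmonic coordinates. Suppose $x\in\Sigma_t$ has distance $d>1$ from $x_0$. The Bishop--Gromov inequality at $x$ gives
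\[
c_1\le\vol\left(B_{d+1}(x)\setminus B_{d-1}(x)\right)\le\left(1-\Big(\frac{d-1}{d+1}\Big)^n\right)\vol(\hat\Sigma_t)\le\frac{4nC}{d+1}.
\]
So the leaves have uniformly bounded intrinsic diameter. Since $F(t,x_0)$ converges and $D$ is complete, all leaves lie in a compact subset of $D$. By \eqref{eq.f}, $|\nabla t|$ is then bounded above and below on $U$. Thus all the solutions of \eqref{eq.ode} under consideration stay in a compact set of nonzero vectors, and they extend to $[0,T]$. The argument of Claim 1 shows that $F$ is an immersion on $[0,T]\times\Sigma$.

{\bf Claim 3.} $\Sigma_T=F(\{T\}\times\Sigma)$ meets $S$.

Suppose not. By Proposition \ref{prop.emb}, $\Sigma_T$ is a surface, and it is a capillary MOTS by continuity. It is weakly outermost, since any surface enclosing it also encloses $\Sigma$. Theorem \ref{thm.local} gives a wave region outside $\Sigma_T$, with a function $\tilde t$. By \eqref{eq.f}, we can scale $\tilde t$ so that $\nabla\tilde t=\nabla t$ on $\Sigma_T$. Then $t$ and $T+\tilde t$ fit together to a $C^1$ function, and the equation $\Hess t=-|\nabla t|K$ shows that this function is smooth. We obtain a larger wave region, a contradiction.

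Claim 3 is impossible when $S=\emptyset$. This proves (a).

For (b), let $F(T,p)\in S$. If this point is not on $\p M$, then $\Sigma_T$ touches $S$ from the inside, with the same normal. If it is on $\p M$, then $p\in\p\Sigma$. Otherwise the image of $F$ would fill a half-space to first order, whereas $D$ is a wedge there. The boundaries of $\Sigma_T$ and $S$ are then tangent in $\p M$, and the inclusion in $D$ gives $\langle N_S,\varrho\rangle\ge\cos\alpha$. By hypothesis equality holds, so again the normals agree.

Since $\theta^+=0$ on $\Sigma_T$ and $\theta^+\ge0$ on $S$, the strong maximum principle or Hopf's lemma shows that $F(T,\cdot)$ maps a neighborhood of $p$ into $S$. By connectedness, $\Sigma_T\subset S$. Hence $F:[0,T]\times\Sigma\to D$ is a local diffeomorphism of manifolds with corners. It is onto because $D$ is connected, and it is injective because it is injective on $\{t<T\}$. This proves (b).

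For the converse, let $M_+$ be a wave region and $S$ be a capillary surface enclosing $\Sigma$. Neither $t$ nor $t|_{\p M}$ has critical points. So the maximum of $t$ on the region bounded by $S$ is attained at a point $y\in S$. At $y$, the surface $S$ and the leaf through $y$ have the same normal. For $y\in\p M$, this uses that both are capillary. Since $S$ lies on the inner side of the leaf, the difference of their second fundamental forms is nonnegative on a half-space of $T_yS$, hence on all of $T_yS$. Thus $\theta^+\ge0$ for $S$ at $y$, and $\Sigma$ is weakly outermost. \qed

\section{The Models and a Splitting Result}\label{s7}

The spacetime below is the Killing development of R.~Beig and P.~T.~Chru\'sciel \cite{BC}; see \cite{Gl2,AGK} for closed leaves.

\begin{proposition}\label{prop.pp}
Let $U$ be a wave region. Then $\bar g=g+ds\otimes dt+dt\otimes ds$ is a Lorentzian metric on $\R\times U$ for which $\p_s$ is null and parallel. The slice $\{s=0\}$ has induced data $(g,K)$, and $\Ric_{\bar g}=\mu|\nabla t|^{-2}dt^2$.
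\end{proposition}

\begin{proof}
The field $\p_s$ is null, Killing, and equal to the $\bar g$-gradient of $t$. So it is parallel. Along the slice, $\p_s=\nabla t+|\nabla t|e_0$, where $e_0$ is a timelike unit normal. Differentiating shows that the second fundamental form with respect to $e_0$ is $-\Hess t/|\nabla t|=K$.

Since $\chi^+=0$, the vector-valued second fundamental form of a leaf is a multiple of $\p_s$. The curvature tensor annihilates $\p_s$. Hence, by the Gauss equation and item (2) of Definition \ref{def}, $\Ric_{\bar g}$ vanishes on $T\Sigma_t\times T\Sigma_t$, and $\bar g$ is scalar flat. The constraint equations give $\Ric_{\bar g}(e_0,e_0)=\mu$ and $\Ric_{\bar g}(e_0,\cdot)|_{\Sigma_t}=0$. As $dt(e_0)=-|\nabla t|$, the formula follows.
\end{proof}

\begin{remark}\label{rem.free}
For $\alpha=\pi/2$, the wave regions satisfying the energy conditions can be listed. They are the data
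\[
g=\phi^2dt^2+\gamma_t,\qquad K=-\phi\Hess t,
\]
where each $\gamma_t$ is Ricci flat with totally geodesic boundary and $h=\frac12\p_t\gamma_t$ satisfies
\[
\dv h=d\tr h,\quad\p_t\tr h+|h|^2+\tfrac12\Delta\phi^2\le0\ \text{ on }\Sigma,\qquad h(\nu,\cdot)|_{\p\Sigma}=0,\quad\p_\nu\phi\ge0\ \text{ on }\p\Sigma.
\]
Indeed, any $g$ and $K$ of this form have $\chi^+=0$ and $X=\nabla\ln\phi$. So \eqref{eq.var} and \eqref{eq.b} give $\mu+J(N)=0$ and $\mu_\p=J_\p(\eta)$. By \eqref{eq.kappa}, \eqref{eq.ric}, \eqref{eq.hb}, and \eqref{eq.ricb}, the four conditions say that $J|_{\Sigma_t}=0$, $\mu\ge0$, $J_\p|_{\p\Sigma_t}=0$, and $\mu_\p\ge0$, respectively.

For example, take $\phi=1$ and $\gamma_t=a(t)^2\gamma_0$, with $a$ positive and concave on $[0,\infty)$. These complete examples show that Theorem \ref{thm.global} cannot be improved to a product splitting, or to the conclusion $\mu=0$.
\end{remark}

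When $K$ is a constant multiple of $g$, the metric does split. The following result is the global form of \cite[Theorem A]{AM}. Its closed case is due to Galloway and Jang \cite{GJ}.

\begin{cor}
Let $(M^{n+1},g)$, $n\ge2$, be connected and oriented, with $R\ge-n(n+1)\lambda^2$ and $H^{\p M}\ge0$, where $\lambda\in\R$. Let $\Sigma$ be a connected separating free boundary surface with $H\le n\lambda$ that is not of positive Yamabe type. Suppose $M_+$ is complete and no free boundary surface with $H<n\lambda$ encloses $\Sigma$. Then $M_+$ is isometric to $([0,\infty)\times\Sigma,\,dr^2+e^{2\lambda r}\gamma_0)$, where $\gamma_0$ is Ricci flat with totally geodesic boundary.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm.global}(a) with $K=-\lambda g$ and $\alpha=\pi/2$, and write $g=\phi^2dt^2+\gamma_t$. Since $X=0$, $\phi$ depends only on $t$. Since $\chi^+=0$, we have $\p_t\gamma_t=2\lambda\phi\gamma_t$. Put $dr=\phi\,dt$. By completeness, $r$ ranges over $[0,\infty)$.
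\end{proof}

\end{document}
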